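\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
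\newcommand{\ur}{\underline r}

\title{A Short Proof of the Stability of Attached Transonic Shocks\\
past Three-Dimensional Wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G.-Q. Chen, J. Chen, and W. Xiang that a weak
transonic shock attached to a three-dimensional wedge in steady potential flow persists
when the wedge, its edge, and the incoming flow are perturbed. An explicit change of
variables describes the flow and the shock by a single function. Existence then follows from
one quadratic estimate and the Schauder--Tychonoff theorem, and uniqueness from a maximum
principle in the physical variables. All the barriers come from one concave function of
degree one, and only textbook elliptic theory is quoted. Since no contraction estimate is
needed, the data may have one derivative less than in the original theorem; in particular,
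the edge need only be $C^{1,\alpha}$.
\end{abstract}

\section{Introduction}

This paper deals with steady potential flow past a three-dimensional wedge whose surface and
edge are slightly curved. A uniform supersonic stream that meets a flat wedge of subcritical
angle can be turned by either of two attached plane shocks, the weak one or the strong one.
The question of which is stable goes back to Prandtl \cite{Prandtl} and
Courant--Friedrichs \cite[\S 123]{CoF}. We consider the weak shock when the flow behind it is
subsonic.

For two-dimensional flows, see \cite{ChenFang,CCF,FX} and the survey \cite{Survey}; sonic
shocks and detached shocks are treated in the recent papers \cite{Lai,Elling3}. In three
dimensions, Li--Xu--Yin \cite{LXY} obtained an instability result for the strong shock, and
Chen--Fang \cite{CF} proved stability of the weak shock when the edge is unperturbed.
Chen--Chen--Xiang \cite[Theorem 2.1]{CCX} allowed perturbations of the edge and of the
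incoming flow up to the edge. Theirs is the only proof of that theorem known to us. Our
purpose is to give a simpler one. It differs in four respects.

\begin{enumerate}
\item \emph{One unknown.} In \cite{CCX} the iteration acts on the pair formed by the shock and
the potential, and involves a mollified extension of the shock and three implicitly defined
functions. Here the explicit formulas \eqref{X} and \eqref{v} produce both from one function,
and the potential is automatically continuous across the shock.
\item \emph{No H\"older estimates of differences.} We only show that the iteration preserves a
compact convex set and is continuous on it. Two solutions are compared directly on their
common domain, by the lemma that also gives linear uniqueness. The additional derivative of
the data required for the contraction argument \cite[Remark 2.2]{CCX} is thus not needed.
\item \emph{One barrier, and smooth domains.} The three trigonometric barriers of \cite{CCX} are
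replaced by $h=y_1-\kappa(y_2+r)$, where $r$ is the distance to the edge. A single function of
$h$ controls the solution both at the edge and at infinity. Our approximate problems are
regular oblique derivative problems in smooth domains, so the theory of mixed boundary value
problems \cite{Lieberman} is not used.
\item \emph{No convexity of the shock polar.} The sign that distinguishes the weak shock follows
from Rolle's theorem.
\end{enumerate}

Several ideas are taken from \cite{CCX}. The main one is that this sign allows a Dirichlet
condition to be imposed on the edge. We also keep the outline of their linear theory (remove
the edge data, exhaust the domain, apply barriers and scaled Schauder estimates) and their
translation argument for the limit along the edge. Encoding a free boundary in the trace of
the unknown is the idea of the partial hodograph method \cite{KN}, applied to wedges in
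\cite{CF}. Schauder's fixed point theorem was used for transonic shocks by Chen--Feldman
\cite{CFe}, and maximum principles were used for their uniqueness in \cite{CY,FX}. The sign
condition is Elling's definition of a weak-type shock \cite{Elling1}, and he has pointed out
that the weak--strong dichotomy is more robust than convexity of the polar \cite{Elling2}.
Division by a positive supersolution \cite{PW} and extension by averaging Taylor polynomials
\cite{Whitney} are classical.

In \S 2 we state the free boundary problem and the main theorem (Theorem \ref{main}). In \S 3
we reduce the problem to one in a fixed dihedral angle and state the linear result
(Theorem \ref{linear}). These theorems are proved in \S 5 and \S 4, respectively.

\section{Mathematical Formulation and Main Theorem}

\subsection{The Wedge and the Potential Flow Equation}

The wedge surface and its edge are
\[
\cW=\{x_2=w(x_1,x_3),\ (x_1,x_3)\in\cD_{e_1}\},\qquad
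\cE=\{(e_1(x_3),e_2(x_3),x_3):x_3\in\R\},
\]
where $\cD_{e_1}=\{(x_1,x_3):x_1>e_1(x_3)\}$ and $e_2(x_3)=w(e_1(x_3),x_3)$. Fix $\gamma>1$.
At velocity $\bv$, the sound speed and the density are given by
$c^2=1-\frac{\gamma-1}{2}|\bv|^2$ and $\rho(|\bv|^2)=c^{2/(\gamma-1)}$. Thus
\begin{equation}\label{flux}
D_{\bv}(\rho\bv)=\rho c^{-2}a(\bv),\qquad a_{ij}(\bv)=c^2\delta_{ij}-v_iv_j .
\end{equation}
With summation over repeated indices, the equation
$\operatorname{div}(\rho(|D\vf|^2)D\vf)=0$ for the potential reads
\begin{equation}\label{pde}
a_{ij}(D\vf)\,\partial_{ij}\vf=0 .
\end{equation}
It is elliptic where the flow is subsonic, that is, where $|D\vf|<c$.

\subsection{Shock Solutions}

Let $\vf^-$ and $\vf^+$ be the potentials ahead of and behind a shock $\cS$. If they agree on
$\cS$, the jump of the velocity is normal to $\cS$. The Rankine--Hugoniot conditions are
therefore
\begin{equation}\label{RH}
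\vf^+=\vf^-,\qquad H(D\vf^-,D\vf^+)=0\qquad\text{on }\cS,
\end{equation}
where $H(\bu,\bv)=\big(\rho(|\bu|^2)\bu-\rho(|\bv|^2)\bv\big)\cdot(\bu-\bv)$. The entropy
condition requires the density to be larger behind the shock.

As in \cite{CCX}, we choose coordinates in which the unperturbed wedge is $w=0$, $e_1=0$. The
uniform supersonic stream is then
\[
U^-=(q_1,-k,q_3),\qquad q_1>0,\quad k>0,
\]
with density $\rho^->0$. Behind an attached plane shock the velocity is $U(t)=(t,0,q_3)$, where
\begin{equation}\label{polar}
H(U^-,U(t))=0,\qquad \rho(|U(t)|^2)>\rho^- .
\end{equation}
The wedge angle is assumed to be below the detachment angle, so that \eqref{polar} has two
solutions $t_{\rm s}<t_{\rm w}$, the strong and the weak shock. The \emph{background solution} is
\[
\vf_0^\pm(x)=U^\pm\cdot x,\qquad U^+=U(t_{\rm w}),
\]
and it is assumed to be transonic: $U^+$ is subsonic. Put
\[
N=U^--U^+=k(\sigma,-1,0),\qquad \sigma=(q_1-t_{\rm w})/k .
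\]
The background shock is $x_1=s_0(x_2):=x_2/\sigma$. We check in Lemma \ref{signs} that $\sigma>0$.

\subsection{Free Boundary Problem and the Main Theorem}

The incoming flow $\vf^-=\vf_0^-+\psi$ is a given solution of \eqref{pde} in
\[
\Omega^-_{\rm e}=\Big\{\tfrac{\sigma}{2}(x_1-e_1(x_3))<x_2-e_2(x_3)<2\sigma(x_1-e_1(x_3))\Big\}.
\]
An \emph{attached front} is a graph $\cS=\{x_1=s(x_2,x_3)\}$ over
$\cF_{e_2}=\{(x_2,x_3):x_2>e_2(x_3)\}$ with $s(e_2(x_3),x_3)=e_1(x_3)$. In all that follows,
$e_1'$, $Dw$, and $D(s-s_0)$ are uniformly small. Then $\cS\subset\Omega_{\rm e}^-$, and
$s(\cdot,x_3)$ increases from $e_1(x_3)$ to $\infty$. Hence $\cS$ is also a graph
$x_2=\eta(x_1,x_3)$ over $\cD_{e_1}$, with $D\eta$ close to $(\sigma,0)$, and the region between
the wedge and the front is
\begin{equation}\label{Omega}
\Omega_s=\{x:\ (x_1,x_3)\in\cD_{e_1},\ w(x_1,x_3)<x_2<\eta(x_1,x_3)\}.
\end{equation}

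\begin{prob}[Free Boundary Problem]\label{FBP}
Find an attached front $\cS$ and a subsonic solution $\vf^+$ of \eqref{pde} in $\Omega_s$ that
satisfy \eqref{RH} and the slip condition
\begin{equation}\label{slip}
\bn\cdot D\vf^+=0\quad\text{on }\cW,\qquad \bn=(-w_{x_1},1,-w_{x_3}).
\end{equation}
\end{prob}

In each domain, $r$ denotes the distance to its edge; the edge of $\cD_{e_1}$ or $\cF_{e_2}$ is
the boundary curve. For two points $x,x'$, let $\ur=\min(r(x),r(x'))$. Given $\alpha\in(0,1)$ and
$\beta\in(0,1]$, set
\[
m=m(r)=r^{1+\alpha}(1+r)^{\beta-1-\alpha}.
\]
Note that $m\le r$ and that $m/r^2$ is decreasing. Define
\begin{gather*}
\|f\|_0=\sup\frac{r^2}{m}|f|
 +\sup_{x\ne x'}\frac{\ur^{2+\alpha}}{m(\ur)}\,\frac{|f(x)-f(x')|}{|x-x'|^\alpha},\\
\|f\|_1=\sup\,(1+r)^{1-\beta}|f|+\|Df\|_0,\qquad
\|f\|_2=\sup\,(1+r)^{-\beta}|f|+\|Df\|_1 .
\end{gather*}
Each norm is taken over the domain of $f$, and $\cB_0,\cB_1,\cB_2$ are the corresponding spaces.
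Functions are extended to the boundary by continuity whenever possible. The size of the
perturbation is
\[
\ve=\|\psi\|_2+\|w\|_2+\|e_1\|_{C^{1,\alpha}(\R)} .
\]

\begin{thm}[Main Theorem]\label{main}
There is $\alpha_0\in(0,1)$, depending only on the background solution, with the following
property. For $\alpha\in(0,\alpha_0]$ and $\beta\in(0,1]$ there are $C_0,\ve_0>0$, depending only
on $\alpha$, $\beta$, and the background solution, such that, if $\ve\le\ve_0$, then:
\begin{enumerate}
\item[\rm(a)] Problem {\rm\ref{FBP}} has a solution for which $\cS$ is a transonic shock
satisfying the entropy condition, and
\begin{equation}\label{est}
\|\vf^+-\vf_0^+\|_2+\|s-s_0\|_2\le C_0\ve .
\end{equation}
\item[\rm(b)] It is the only solution for which the left side of \eqref{est} is at most
$C_0\ve_0$.
\item[\rm(c)] Suppose that, as $x_3\to+\infty$, we have $e_1\to0$, $w\to0$ for each $x_1>0$, and
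$\psi\to0$ for each $(x_1,x_2)$ with $\frac\sigma2x_1<x_2<2\sigma x_1$. Then $\vf^+-\vf_0^+$,
$D\vf^+-D\vf_0^+$, and $s-s_0$ tend to zero as $x_3\to+\infty$, uniformly for bounded
$(x_1,x_2)$. The same holds for $x_3\to-\infty$.
\end{enumerate}
\end{thm}

Below, $C$ and $c_0$ are positive constants that may change from line to line. They, and the
constants implied by $O(\cdot)$ and $\asymp$, depend only on $\alpha$, $\beta$, and the
background solution. All our domains are bi-Lipschitz images of convex sets. Hence
\begin{equation}\label{mvt}
\|f\|_0\le C\sup\frac{r^2}{m}\big(|f|+r|Df|\big),\qquad
\ur^\alpha\frac{|f(x)-f(x')|}{|x-x'|^\alpha}\le C\sup\big(|f|+r|Df|\big).
\end{equation}
Indeed, use the mean value theorem if $|x-x'|\le c_0\ur$, and the triangle inequality otherwise.

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 2.1]{CCX}. The norms used there are, for $j=2,3$,
\[
\|f\|^{(1-j-\alpha)}_{j,\alpha;(-\beta)}
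=\sum_{i=0}^j\sup\delta_x^{\max(i+1-j-\alpha,0)}\Delta_x^{i-\beta}|D^if|
+\sup_{x\ne x'}\delta_{x,x'}\Delta_{x,x'}^{j+\alpha-\beta}
\frac{|D^jf(x)-D^jf(x')|}{|x-x'|^\alpha},
\]
where $\delta_x=\min(r,1)$, $\Delta_x\asymp1+r$, and a double subscript denotes the minimum over
the two points. Since $m\asymp\delta_x^{1+\alpha}\Delta_x^\beta$, the norm with $j=2$ is
equivalent to $\|f\|_2$, so \eqref{est} is the estimate of \cite{CCX}. The hypothesis of
\cite{CCX} is that $\psi$ and $w$ are small in the norm with $j=3$ and that $e_1$ is small in
$C^{2,\alpha}$. By \eqref{mvt}, this makes $\ve$ small. Any solution obeying their estimate then
belongs to the class in (b).
\end{rem}

\section{Mathematical Reformulation}

The background subsonic region is $\Pi=\{y\in\R^3:0<y_2<\sigma y_1\}$. We denote its open faces
by $\cW_0\subset\{y_2=0\}$ and $\cS_0\subset\{y_2=\sigma y_1\}$, and its edge by $\cE_0$. The
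vectors $\bn_0=(0,1,0)$ and $N$ are inner normals of $\cW_0$ and $\cS_0$. In $\Pi$ we have
$r=(y_1^2+y_2^2)^{1/2}\asymp y_1$.

\subsection{The Background Solution}

Let $a^0=a(U^+)$, which is positive definite, and let
\[
L=a^0_{ij}\partial_{ij},\qquad \bmu=(\mu_1,\mu_2,\mu_3)=H_{\bv}(U^-,U^+).
\]

\begin{lem}\label{signs}
We have $\sigma>0$, $\mu_1>0$, and $\bmu\cdot N<0$.
\end{lem}

\begin{proof}
Write $\rho$ and $c$ for the density and the sound speed at $U(t)$. Since
\[
H(U^-,U(t))=\rho^-|U^--U(t)|^2-(\rho-\rho^-)\,t(q_1-t),
\]
both solutions of \eqref{polar} lie in $(0,q_1)$. In particular, $\sigma>0$. On this interval,
$H(U^-,U(t))=(q_1-t)\Phi(t)$, where, by \eqref{flux},
\[
\Phi(t)=\rho^-q_1+\frac{\rho^-k^2}{q_1-t}-\rho t,\qquad
\frac{\Phi'(t)}{\rho}=\frac{\rho^-k^2}{\rho\,(q_1-t)^2}+\frac{t^2}{c^2}-1 .
\]
The last expression is strictly increasing, because $\rho$ and $c$ decrease with $t$. By Rolle's
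theorem it vanishes somewhere in $(t_{\rm s},t_{\rm w})$. Hence
$\mu_1=(q_1-t_{\rm w})\Phi'(t_{\rm w})>0$. Finally, \eqref{flux} at $t=t_{\rm w}$ gives
$\bmu\cdot N=-\rho c^{-2}N\cdot a^0N-H(U^-,U^+)<0$.
\end{proof}

\subsection{Coordinate Transformation}

We first record how the norms behave under products and composition.

\begin{lem}\label{calc}
Let $G$ be $\Pi$ or the half-plane $\{(y_1,y_3):y_1>0\}$.
\begin{enumerate}
\item[\rm(i)] On $G$ we have $\|g\|_{C^\alpha(\overline G)}\le C\|g\|_1$, and
$\|fg\|_j\le C\|f\|_j\|g\|_1$ for $j=0,1$.
\item[\rm(ii)] If $F$ is a fixed function, smooth near $0$, and $g$ is vector-valued with
$\|g\|_1$ small, then
\[
\|F(g)-F(0)\|_1\le C\|g\|_1,\qquad \|F(g)-F(0)-DF(0)g\|_1\le C\|g\|_1^2 .
\]
\item[\rm(iii)] Let $Z=A+\xi$ map $G$ into the domain of $f$, where $A$ is a fixed linear map,
$\|\xi\|_2\le1$, and $r\circ Z\asymp r$. Then $\|f\circ Z\|_j\le C\|f\|_j$ for $j=0,1,2$. If
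moreover $A$ is invertible and $\|\xi\|_2$ is small, then $Z$ is bi-Lipschitz, and
$\|g\circ Z^{-1}\|_j\le C\|g\|_j$ for functions $g$ on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $|Dg|\le y_1^{\alpha-1}\|g\|_1$. Join two points at distance $d$ by moving each a
distance $d$ in the positive $y_1$-direction and connecting the new points by a segment.
Integration along this path gives the first bound. Next, $|g|+r|Dg|\le\|g\|_1$, so the second
inequality in \eqref{mvt} gives the product bound for $j=0$. The Leibniz rule then gives it for
$j=1$.

(ii) The function $\tilde g=DF(g)$ satisfies $|\tilde g|+r|D\tilde g|\le C$, so multiplication by
$\tilde g$ is likewise bounded on $\cB_0$. As $D(F(g))=\tilde g\,Dg$, the first bound follows. For
the second, write the remainder as $F_1(g)g$ with $F_1$ smooth and $F_1(0)=0$, and use (i).

(iii) Since $G$ is convex, $Z$ is Lipschitz, and bi-Lipschitz in the second case. This settles
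$j=0$. The cases $j=1,2$ follow in turn from (i), (ii), and the identities
$D(f\circ Z)=(Df\circ Z)DZ$ and $D(g\circ Z^{-1})=(Dg\,(DZ)^{-1})\circ Z^{-1}$.
\end{proof}

Our unknown is a function $u\in\cB_2(\Pi)$ with $u(0,0,y_3)=e_1(y_3)$. Let
$Py=(y_1,\sigma y_1,y_3)$ be the vertical projection onto $\cS_0$, and define
\begin{equation}\label{X}
\bar u=u\circ P,\qquad Z(y)=(y_1+\bar u,\,y_3),\qquad \bar w=w\circ Z,\qquad
X(y)=y+(\bar u,\bar w,0).
\end{equation}
The functions $\bar u$ and $\bar w$ do not depend on $y_2$, so $X$ translates each vertical
segment of $\Pi$ rigidly. The front and the potential associated with $u$ are
\begin{equation}\label{v}
\cS=X(\cS_0),\qquad \vf^+=\vf_0^++v\circ X^{-1},\qquad
v=k\sigma u-k\bar w+\psi\circ X\circ P .
\end{equation}

\begin{lem}\label{coord}
If $\ve+\|u\|_2$ is small, then $\cS$ is an attached front $\{x_1=s(x_2,x_3)\}$, the map $X$
sends $\Pi,\cW_0,\cE_0$ bijectively onto $\Omega_s,\cW,\cE$, and $\vf^+=\vf^-$ on $\cS$. Moreover,
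\begin{align}
\|X-\id\|_2+\|s-s_0\|_2+\|\vf^+-\vf_0^+\|_2&\le C(\ve+\|u\|_2),\label{c1}\\
\|v-k\sigma u\|_2+\|\bn\circ Z-\bn_0\|_1+\|(D\psi)\circ X\circ P\|_1&\le C\ve .\label{c2}
\end{align}
\end{lem}

\begin{proof}
Each bound below is an application of Lemma \ref{calc}(iii). First, $\|\bar u\|_2\le C\|u\|_2$.
For fixed $y_3$, the function $y_1+\bar u$ therefore increases from $e_1(y_3)$ to $\infty$ with
slope close to $1$. So $Z$ maps $\cW_0$ bijectively onto $\cD_{e_1}$, and $r\circ Z\asymp r$ in
$\Pi$. Hence $\|\bar w\|_2+\|\bn\circ Z-\bn_0\|_1\le C\ve$. This bounds $X-\id$ and shows that $X$
is bi-Lipschitz, with $X(\cW_0)=\cW$ and $X(\cE_0)=\cE$. In particular, $r\circ X\asymp r$.

In the same way, $Y(y_1,y_3)=(\sigma y_1+\bar w,y_3)$ maps the half-plane bijectively onto
$\cF_{e_2}$, with $r\circ Y\asymp r$. Thus $\cS$ is the attached front given by
\begin{equation}\label{s}
(s-s_0)\circ Y=\bar u-\bar w/\sigma ,
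\end{equation}
which bounds $s-s_0$. Since $X$ translates vertical segments, \eqref{Omega} shows that
$X(\Pi)=\Omega_s$. The map $X\circ P=P+(\bar u,\bar w,0)$ takes its values in
$\cS\subset\Omega_{\rm e}^-$, and $r\circ X\circ P\asymp r$. This gives the rest of \eqref{c2}, and
then the bound for $\vf^+-\vf_0^+$. Finally, on $\cS_0$ we have $N\cdot y=0$ and $Py=y$, so that
\[
(\vf^--\vf_0^+)\circ X=N\cdot X+\psi\circ X=k\sigma u-k\bar w+\psi\circ X=v .\qedhere
\]
\end{proof}

\subsection{Iteration Scheme}

Let $J=(DX)^{-1}$ and $p=Dv\,J$. Then $(D\vf^+)\circ X=U^++p$ and $(D^2\vf^+)\circ X=Dp\,J$.
Define two elements of $\cY=\cB_0(\Pi)\times\cB_1(\Pi)\times\cB_1(\Pi)$ by
\begin{align*}
\cN(u)&=\Big(a_{ij}(U^++p)(Dp\,J)_{ij},\ \ (\bn\circ Z)\cdot(U^++p),\ \
 H\big(U^-+(D\psi)\circ X\circ P,\,U^++p\big)\Big),\\
\cL u&=\big(Lu,\ \ \bn_0\cdot Du,\ \ \bmu\cdot Du\big).
\end{align*}
For two triples, the symbol $\doteq$ means that the first components agree in $\Pi$, the second
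on $\cW_0$, and the third on $\cS_0$. By Lemma \ref{coord}, the pair \eqref{v} satisfies
\eqref{pde}, \eqref{RH}, and \eqref{slip} exactly when $\cN(u)\doteq0$.

\begin{lem}\label{quad}
If $\ve+\|u\|_2$ is small, then $\|\cN(u)-k\sigma\cL u\|_{\cY}\le C(\ve+\|u\|_2^2)$.
\end{lem}

\begin{proof}
Put $Q=\ve+\|u\|_2^2$. Lemmas \ref{calc} and \ref{coord} give
\[
\|J-I\|_1+\|p\|_1\le C(\ve+\|u\|_2),\qquad \|p-k\sigma Du\|_1\le CQ .
\]
Recall that $\bn_0\cdot U^+=0$ and $H(U^-,U^+)=0$. By Lemma \ref{calc}(i)--(ii) and \eqref{c2},
$\cN(u)$ differs from $(a^0_{ij}\partial_jp_i,\ \bn_0\cdot p,\ \bmu\cdot p)$ by at most $CQ$ in
$\cY$. Now replace $p$ by $k\sigma Du$.
\end{proof}

The following theorem is proved in \S 4.

\begin{thm}\label{linear}
There is $\alpha_0\in(0,1)$, depending only on the background solution, such that the following
holds for $\alpha\in(0,\alpha_0]$ and $\beta\in(0,1]$. For all $(f,g_1,g_2)\in\cY$ and
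$e\in C^{1,\alpha}(\R)$, the problem
\[
\cL u\doteq(f,g_1,g_2),\qquad u=e\quad\text{on }\cE_0
\]
has a unique solution $u\in\cB_2(\Pi)$, and
$\|u\|_2\le C\big(\|(f,g_1,g_2)\|_{\cY}+\|e\|_{C^{1,\alpha}}\big)$.
\end{thm}

We may therefore define the iteration map $\cT$ by
\begin{equation}\label{T}
\cL(\cT u)\doteq\cL u-(k\sigma)^{-1}\cN(u),\qquad \cT u=e_1\quad\text{on }\cE_0 .
\end{equation}
Its fixed points are the solutions of $\cN(u)\doteq0$ with $u=e_1$ on $\cE_0$.

\section{Linear Stability: Proof of Theorem \ref{linear}}

The inequality $\mu_1>0$ says that $y_1$ is a positive supersolution of the linear problem. We make
it strict by setting
\[
h(y)=y_1-\kappa(y_2+r),
\]
where $\kappa>0$ is so small that $h\asymp r$ in $\Pi$ and $2\kappa|\bmu|<\mu_1$. We have
$D^2r=\tau\otimes\tau/r$ with $\tau=(-y_2,y_1,0)/r$. Also, $-\bn_0\cdot Dh\ge\kappa$ and
$\bmu\cdot Dh\ge\mu_1-2\kappa|\bmu|$. Thus, \emph{everywhere} in $\overline\Pi\setminus\cE_0$,
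\begin{equation}\label{h}
Lh\le-\frac{c_0}{r},\qquad -\bn_0\cdot Dh\ge c_0,\qquad \bmu\cdot Dh\ge c_0,\qquad
|Dh|+r|D^2h|\le C,
\end{equation}
with constants independent of $\alpha$ and $\beta$.

These strict inequalities survive small perturbations. This gives a uniqueness lemma that serves
for the free boundary problem as well as for the linear one.

\begin{lem}\label{MP}
There is $\delta>0$ with the following property. Let $X:\Pi\to\R^3$ satisfy
$\|X-\id\|_2\le\delta$, let $r$ be the distance to $\cE=X(\cE_0)$, and let $G\subset X(\Pi)$ be
open. Suppose that $z\in C^2(G)\cap C^1(\overline G\setminus\cE)$, that $z/r$ is bounded, and that:
\begin{enumerate}
\item[\rm(i)] at each point of $G$, $|A_{ij}\partial_{ij}z|\le\delta|Dz|/r$ for some symmetric
matrix $A$ with $|A-a^0|\le\delta$;
\item[\rm(ii)] at each $x\in\partial G\setminus\cE$, $|\bl\cdot Dz|\le\delta|z|/r$ for some vector
$\bl$, within distance $\delta$ of $-\bn_0$ or of $\bmu$, such that $x-t\bl\in G$ for all small
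$t>0$.
\end{enumerate}
Then $z=0$.
\end{lem}

\begin{proof}
The function
\begin{equation}\label{Lambda}
\Lambda(y)=\frac{1+|y|^2}{(y_1^2+y_2^2)^{1/2}}
\end{equation}
has compact sublevel sets in $\overline\Pi\setminus\cE_0$, and $|D^j\log\Lambda|\le Cr^{-j}$ for
$j=1,2$. Let $b=(h\Lambda^\delta)\circ X^{-1}$. Since $|DX-I|+r|D^2X|\le\delta$, the chain rule gives
\[
(Db)\circ X=\Lambda^\delta\big(Dh+O(\delta)\big),\qquad
(D^2b)\circ X=\Lambda^\delta\big(D^2h+O(\delta/r)\big).
\]
By \eqref{h}, for small $\delta$ and all $A$ and $\bl$ as above,
\[
A_{ij}\partial_{ij}b\le-c_0b/r^2,\qquad \bl\cdot Db\ge c_0b/r,\qquad |Db|\le Cb/r,
\]
where $c_0$ and $C$ do not depend on $\delta$.

Suppose that $z\not\equiv0$. As $|z|/b$ is bounded by a multiple of
$\Lambda^{-\delta}\circ X^{-1}$, it attains its maximum at some $x\in\overline G\setminus\cE$.
Multiplying $z$ by a constant, we may assume that $z\le b$, with equality at $x$. If $x\in G$, then
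$Dz=Db$ and $A_{ij}\partial_{ij}z\le A_{ij}\partial_{ij}b$ at $x$, so (i) gives $c_0\le C\delta$. If
$x\in\partial G$, then $\bl\cdot Dz\ge\bl\cdot Db$ at $x$, so (ii) gives $c_0\le\delta$. Both are
false for small $\delta$.
\end{proof}

For existence we quote two standard facts from \cite{GT}.
\begin{enumerate}
\item[(A)] (Theorem 6.31.) Let $G$ be a bounded smooth domain with outer normal $\nu$. Let $M$ be a
uniformly elliptic operator with coefficients smooth on $\overline G$ and nonpositive zeroth order
coefficient. Let $B$ and $B_0$ be smooth on $\partial G$, with $B\cdot\nu>0$ and $B_0>0$. Then, for
all $f\in C^\alpha(\overline G)$ and $g\in C^{1,\alpha}(\partial G)$, the problem $Mz=f$ in $G$,
$B\cdot Dz+B_0z=g$ on $\partial G$ has a solution $z\in C^{2,\alpha}(\overline G)$.
\item[(B)] (Theorem 6.2 and Lemma 6.29.) Let $u\in C^{2,\alpha}$ solve $Lu=f$ in a unit ball or
half-ball. In the second case, let $\bl\cdot Du=g$ on the flat boundary, where $\bl$ is a constant
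transversal vector. Then the $C^{2,\alpha}$ norm of $u$ on the concentric ball or half-ball of
radius $\frac12$ is at most $C(\sup|u|+\|f\|_{C^\alpha}+\|g\|_{C^{1,\alpha}})$, the last term being
absent for a ball.
\end{enumerate}

\begin{proof}[Proof of Theorem {\rm\ref{linear}}]
Let $\bl=-\bn_0$ on $\cW_0$ and $\bl=\bmu$ on $\cS_0$. By Lemma \ref{signs}, $\bl$ points strictly
out of $\Pi$. The difference of two solutions is Lipschitz and vanishes on $\cE_0$, so it is zero by
Lemma \ref{MP} with $X=\id$ and $G=\Pi$.

We prove existence in three steps, assuming that the data have norm at most $1$. Fix a smooth
$\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\medskip
1. \emph{Removal of the edge data.} Since $\mu_1\ne0$, the equations
\[
\bn_0\cdot\bp(t)=g_1(0,0,t),\qquad \bmu\cdot\bp(t)=g_2(0,0,t),\qquad (0,0,1)\cdot\bp(t)=e'(t)
\]
determine $\bp:\R\to\R^3$, and $\|\bp\|_{C^\alpha}\le C$ by Lemma \ref{calc}(i). Take
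$\phi\in C_c^\infty(-1,1)$ with integral $1$, and set
\[
T_t(y)=e(t)+\bp(t)\cdot(y_1,y_2,y_3-t),\qquad
E(y)=\int_\R T_t(y)\,\frac1r\,\phi\Big(\frac{y_3-t}{r}\Big)\,dt .
\]
The kernel has integral $1$ for every $y$, and its $y$-derivatives of order $j$ are $O(r^{-1-j})$.
If $y_3=t_0$ and $|t-t_0|\le r$, then the affine function $T_t-T_{t_0}$ is $O(r^{1+\alpha})$ at $y$
and has gradient $O(r^\alpha)$. Differentiating $E-T_{t_0}$ under the integral sign, we obtain
\[
|D^j(E-T_{t_0})|\le Cr^{1+\alpha-j}\qquad\text{on }\{y_3=t_0\},\quad 0\le j\le3 .
\]
Thus $u^*=\chi(r)E$ satisfies $u^*=e$ and $Du^*=\bp$ on $\cE_0$, and $\|u^*\|_2\le C$ by
\eqref{mvt}.

After subtracting $u^*$, we may assume that $e=0$ and that $g_1=g_2=0$ on $\cE_0$. Then
$|g_i|\le C\min(r^\alpha,r^{\beta-1})$ by Lemma \ref{calc}(i). With $g=-g_1$ on $\cW_0$ and $g=g_2$
on $\cS_0$, the problem becomes $Lu=f$, $\bl\cdot Du=g$, $u|_{\cE_0}=0$, where
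\begin{equation}\label{data}
|f|\le Cm/r^2,\qquad |g|\le Cm/r .
\end{equation}

\medskip
2. \emph{The barrier.} Let $b=F(h)$, where $F(0)=0$ and $F'(t)=m(t)/t$. Since
$\beta\le tm'(t)/m(t)\le1+\alpha$, we have $F\asymp m$ and $tF''\le\alpha F'$. By \eqref{h},
\[
Lb=F'(h)Lh+F''(h)\,Dh\cdot a^0Dh\le F'(h)\,\frac{-c_0+C\alpha}{r},
\]
where $c_0$ and $C$ depend only on the background solution. Fix $\alpha_0\in(0,1)$ with
$C\alpha_0\le c_0/2$. For $\alpha\le\alpha_0$ we then have, with new constants,
\begin{equation}\label{b}
b\asymp m,\qquad Lb\le-c_0m/r^2,\qquad \bl\cdot Db\ge c_0m/r .
\end{equation}

\medskip
3. \emph{Exhaustion by smooth domains.} In cylindrical coordinates, $\Pi=\{0<\theta<\omega\}$ with
$\omega=\arctan\sigma$. Let $\zeta(t)=t\exp(-1/t)$ for $t>0$ and $\zeta(t)=0$ otherwise. With
$\Lambda$ as in \eqref{Lambda} and $n\ge3$, put
\[
\Pi_n=\{y\in\Pi:\ \theta(\omega-\theta)>\zeta(\Lambda-n)\},\qquad \chi_n=\chi(2\Lambda/n).
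\]
The function $\Lambda$ depends only on $(r,y_3)$. In these variables its sublevel sets are discs,
and its only critical value is $2$. Hence $\Pi_n$ is a bounded smooth domain whose closure avoids
$\cE_0$, and it coincides with $\Pi$ where $\Lambda\le n$. Consider the problem
\[
L(bz)=f\quad\text{in }\Pi_n,\qquad
\chi_n\,\bl\cdot D(bz)+(1-\chi_n)(\partial_\nu z+z)=\chi_ng\quad\text{on }\partial\Pi_n,
\]
where the terms with factor $\chi_n$ are zero off the faces of $\Pi$. The coefficient of $z$ is
$Lb<0$ in the equation and $\chi_n\bl\cdot Db+1-\chi_n>0$ in the boundary condition. The vector
$\chi_nb\bl+(1-\chi_n)\nu$ points strictly outward. So (A) provides a solution $z_n$.

At a positive maximum of $\pm z_n$, we have
\[
|Lb|\,|z_n|\le|f|\qquad\text{or}\qquad(\chi_n\bl\cdot Db+1-\chi_n)\,|z_n|\le\chi_n|g|,
\]
according as the point is interior or on the boundary. By \eqref{data} and \eqref{b}, $|z_n|\le C$
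with $C$ independent of $n$.

Thus $u_n=bz_n$ satisfies $|u_n|\le Cm$, and it solves $Lu_n=f$, $\bl\cdot Du_n=g$ where
$\Lambda<n/2$. Apply (B), rescaled, on balls and half-balls whose radius is a small fixed multiple
of $r$. By \eqref{data} and the bounds on $\|f\|_0$ and $\|Dg_i\|_0$, on each of them we have, for
large $n$,
\[
|u_n|+r|Du_n|+r^2|D^2u_n|+r^{2+\alpha}[D^2u_n]_{C^\alpha}\le Cm .
\]
A subsequence converges in $C^2_{\rm loc}(\overline\Pi\setminus\cE_0)$ to a solution $u$ with the
same bounds. In particular, $u=0$ on $\cE_0$. For pairs of points with $|y-y'|\ge c_0\ur$, the
H\"older quotient in $\|D^2u\|_0$ is controlled by the bound on $|D^2u|$. Hence $\|u\|_2\le C$.
\end{proof}

\section{Fixed Point and Comparison: Proof of Theorem \ref{main}}

We prove the three assertions in turn. The constant $\ve_0$ is decreased as needed, and no other
constant depends on it.

\medskip
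1. \emph{Existence.} By Lemma \ref{quad} and Theorem \ref{linear}, there is $C_1$ such that
\begin{equation}\label{self}
\|\cT u\|_2\le C_1(\ve+\|u\|_2^2)
\end{equation}
whenever $u=e_1$ on $\cE_0$ and $\ve+\|u\|_2$ is small. Let $4C_1^2\ve_0\le1$. Then $\cT$ maps the
convex set
\[
\cK=\{u\in\cB_2(\Pi):\ \|u\|_2\le2C_1\ve,\ \ u=e_1\text{ on }\cE_0\}
\]
into itself. Taking $C_1$ no smaller than the constant in Theorem \ref{linear}, we see that $\cK$ is
not empty: it contains the solution of $\cL u\doteq0$, $u|_{\cE_0}=e_1$.

Give $C(\overline\Pi)$ the topology of locally uniform convergence. By the Arzel\`a--Ascoli theorem
and Lemma \ref{calc}(i), closed balls of $\cB_2(\Pi)$ are compact in it, and convergence within such
a ball implies convergence in $C^1_{\rm loc}(\overline\Pi)$ and in
$C^2_{\rm loc}(\overline\Pi\setminus\cE_0)$. So $\cK$ is compact. If $u_n\to u$ in $\cK$, then
$\cN(u_n)\to\cN(u)$ pointwise in $\overline\Pi\setminus\cE_0$, because $w$ and $\psi$ are $C^2$.
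Every limit point of $\cT u_n$ therefore solves \eqref{T}, and equals $\cT u$ by uniqueness. Thus
$\cT$ is continuous on $\cK$.

The Schauder--Tychonoff theorem \cite[Theorem 5.28]{Rudin} states that a continuous self-map of a
nonempty compact convex subset of a locally convex space has a fixed point. For a fixed point $u$ of
$\cT$, the pair \eqref{v} satisfies \eqref{pde}, \eqref{RH}, and \eqref{slip}, and \eqref{c1} gives
\eqref{est}. Since $D\vf^\pm=U^\pm+O(\ve)$, the flow crosses $\cS$ from the supersonic to the
subsonic side, and the entropy condition holds. This proves (a).

\medskip
2. \emph{Uniqueness.} Let $(\hat\vf,\hat s)$ be another solution as in (b), with front
$\hat\cS=\{x_2=\hat\eta\}$. We apply Lemma \ref{MP}, with the map $X$ of the solution just
constructed, to
\[
z=\vf^+-\hat\vf\qquad\text{in}\qquad
G=\Omega_s\cap\Omega_{\hat s}=\{(x_1,x_3)\in\cD_{e_1},\ w<x_2<\min(\eta,\hat\eta)\}.
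\]
Both potentials are Lipschitz and equal $\vf^-$ on $\cE$, so $z/r$ is bounded. The gradients of
$\vf^-$, $\vf^+$, and $\hat\vf$ are within $C\ve_0$ of their background values, and their Hessians are
$O(\ve_0/r)$. Hence, in $G$,
\[
|a_{ij}(D\vf^+)\partial_{ij}z|
=\big|\big(a_{ij}(D\hat\vf)-a_{ij}(D\vf^+)\big)\partial_{ij}\hat\vf\big|\le C\ve_0|Dz|/r ,
\]
which is (i). On $\cW$ we have $\bn\cdot Dz=0$, which is (ii) with $\bl=-\bn$.

Any other point $x\in\partial G\setminus\cE$ lies on the lower of the two fronts. Suppose that
$x\in\cS$; the other case is symmetric. Let $\hat x$ be the point of $\hat\cS$ on the same vertical
line. The segment $[x,\hat x]$ lies in $\Omega_{\rm e}^-\cap\overline{\Omega_{\hat s}}$, and
$r\asymp x_1-e_1(x_3)$ along it. The function $\hat\vf-\vf^-$ equals $-z(x)$ at $x$ and vanishes at
$\hat x$, and its $x_2$-derivative is $k+O(\ve_0)$. Therefore
\[
|x-\hat x|\le C|z(x)| .
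\]
The function $\hat H=H(D\vf^-,D\hat\vf)$ vanishes at $\hat x$ and has gradient $O(\ve_0/r)$, so
$|\hat H(x)|\le C\ve_0|z(x)|/r$. On the other hand, $H(D\vf^-,D\vf^+)=0$ at $x$. Subtracting, we find
that, at $x$,
\[
|\bl\cdot Dz|=|\hat H|\le C\ve_0\frac{|z|}{r},\qquad
\bl=\int_0^1H_{\bv}(D\vf^-,D\hat\vf+tDz)\,dt=\bmu+O(\ve_0).
\]
The functions $\eta-x_2$ and $\hat\eta-x_2$ are nonnegative at $x$ and have gradient $N/k+O(\ve_0)$.
Since $\bmu\cdot N<0$, both increase strictly in the direction $-\bl$, so $x-t\bl\in G$ for small
$t>0$. Thus (ii) holds at $x$.

Lemma \ref{MP} gives $z=0$. The inequality $|x-\hat x|\le C|z(x)|$ then shows that the two fronts
coincide. This proves (b).

\medskip
3. \emph{The limit along the edge.} Let $t_n\to+\infty$; the other sign is treated identically. A
subscript $n$ will denote the translate obtained by replacing the third variable $x_3$ by $x_3+t_n$.
Translation preserves all the norms, and $u_n$ solves $\cN_n(u_n)\doteq0$, where $\cN_n$ is formed
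with the translated data.

Since $w$ is Lipschitz, the hypothesis of (c) gives $e_2(x_3)\to0$ as well. Hence every compact subset
of $\{x_1>0\}$, or of $\{\frac\sigma2x_1<x_2<2\sigma x_1\}$, eventually lies in the domain of $w_n$,
or of $\psi_n$. On such sets $w_n$ and $\psi_n$ tend to zero pointwise and are bounded in
$C^{2,\alpha}$, so they tend to zero in $C^2$.

Let $u_\infty$ be a limit point of $u_n$ in $C(\overline\Pi)$. Then $\|u_\infty\|_2\le2C_1\ve$ and
$u_\infty=0$ on $\cE_0$. Passing to the limit pointwise in $\cN_n(u_n)\doteq0$, as in Step 1, we see
that $u_\infty$ is a fixed point of the map $\cT$ belonging to the zero data. Estimate \eqref{self}
for those data gives
\[
\|u_\infty\|_2\le C_1\|u_\infty\|_2^2\le\tfrac12\|u_\infty\|_2 ,
\]
so $u_\infty=0$. Thus $u_n\to0$. By \eqref{X} and \eqref{v}, the functions $\bar u_n$, $\bar w_n$, and
$v_n$ tend to zero pointwise in $\Pi$. They are bounded in $\cB_2$, so they tend to zero in
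$C^1_{\rm loc}(\overline\Pi)$. The maps $X$ and $Y$ preserve the last coordinate and change $r$ by a
bounded factor. Assertion (c) now follows from \eqref{v} and \eqref{s}, and Theorem \ref{main} is
proved. \qed

\end{document}
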